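\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\title{Large Connected 4-Regular Graphs Decompose\\ into Three Isomorphic Linear Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the isomorphic linear forest conjecture of Kronenberg, Letzter, Pokrovskiy and Yepremyan in degree four, its first open case: every large connected 4-regular graph of order divisible by three decomposes into three isomorphic linear forests. The paths in these forests have bounded length. The same argument shows that Wormald's conjecture holds for large connected cubic graphs with paths of bounded length, where the previous bound was logarithmic. The main tool is a lemma on cutting one long monochromatic path in two places. It shows that any weight on monochromatic paths whose total is preserved by such cuts is an affine function of the order of the path. Hence divisibility is the only obstruction to correcting a nearly balanced random colouring by local changes.
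\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. A linear forest is a graph whose components are paths. An edge colouring $\varphi:E(G)\to\Z_k$ determines $k$ spanning subgraphs, its colour classes, and we put
\begin{equation}\label{eq:counts}
 c_{i,m}(\varphi)=\text{the number of components of order $m$ in the class of colour $i$}.
\end{equation}
We call $\varphi$ \emph{linear} if every class is a linear forest. The classes of a linear colouring are isomorphic exactly when $c_{i,m}(\varphi)$ does not depend on $i$.

The linear arboricity conjecture of Akiyama, Exoo and Harary says that every $d$-regular graph decomposes into $\lceil(d+1)/2\rceil$ linear forests. They proved it for $d=3,4$ \cite{AEH3,AEH4}, and a recent preprint of Chen, Folz and Shan proves it for large $d$ \cite{CFS}. For $d=3$, Thomassen \cite{Th} showed that paths of length at most five suffice. Wormald \cite{W} conjectured that the two forests in a cubic graph can be made isomorphic whenever the number of edges is even. Kronenberg, Letzter, Pokrovskiy and Yepremyan \cite{KLPY} proved this for cubic graphs with a sufficiently large component, using paths of length $O(\log\abs{V(G)})$. Schreib \cite{Sch} found counterexamples all of whose components are small. In the introduction to \cite{KLPY} it is conjectured that, for each $d\geq3$, every large connected $d$-regular graph whose number of edges is divisible by $\lceil(d+1)/2\rceil$ decomposes into that many isomorphic linear forests. To our knowledge, only the case $d=3$ was known. We settle the case $d=4$.

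\begin{theorem}[Main theorem]\label{thm:main}
There is an integer $n_0$ such that every connected 4-regular graph whose order is at least $n_0$ and divisible by three decomposes into three isomorphic linear forests.
\end{theorem}
Our proof gives the following stronger statement, which also improves the result of \cite{KLPY} for cubic graphs.
\begin{theorem}\label{thm:general}
There are integers $n_0$ and $K$ with the following property. Let $k\in\{2,3\}$, let $G$ be a $(k+1)$-regular graph having a component of order at least $n_0$, and let $\rho\in\{0,\ldots,k-1\}$ be the remainder of $\abs{E(G)}$ modulo $k$. After the deletion of $\rho$ suitable edges, $G$ decomposes into $k$ isomorphic linear forests whose components have at most $K$ vertices.
\end{theorem}
We do not prove the conjecture of \cite{KLPY} for $d\geq5$, or Wormald's conjecture for connected graphs of small order. Abreu, Goedgebeur, Labbate and Mazzuoccolo asked whether paths of length at most four suffice in Wormald's conjecture \cite[Problem 5.6]{AGLM}. Theorem~\ref{thm:general} gives an absolute bound for large connected graphs, but our $K$ is very large.

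The plan is as follows. We construct a random linear colouring with short paths whose distribution is invariant under a cyclic shift of the colours. In a graph of order $n$, its counts \eqref{eq:counts} are balanced up to $o(n)$. Near a positive proportion of the vertices, a bounded recolouring creates a long monochromatic path. We then consider the group generated by all changes of the counts that can be made near such a vertex. By comparing different ways of cutting the long path, we show that this group contains the whole error. Thus $o(n)$ local changes, made far apart, remove it.

The scheme of a random colouring followed by local corrections near geodesics comes from Das, Pokrovskiy and Sudakov \cite{DPS} and from \cite{KLPY}. We also take from \cite{KLPY} the alternate colouring of short paths and the treatment of small components. Much of that paper is devoted to constructing a correcting gadget for each path length. Here a single statement about weights, Lemma~\ref{lem:affine}, replaces those constructions and applies in both degrees.

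\section{Flips and cycle breaking}\label{sec:flips}
From now on $k\in\{2,3\}$ and $G$ is a $(k+1)$-regular graph of order $n$. Colours are written $1,\ldots,k$ and taken modulo $k$. The \emph{shift} $\varphi+j$ is obtained from $\varphi$ by adding $j$ to every colour. We write $B(v,r)$ for the set of vertices at distance at most $r$ from $v$, so $\abs{B(v,r)}\leq4^{r+1}$. A geodesic is a shortest path between its ends.

A colouring is \emph{admissible} if no colour occurs more than twice at a vertex. It is \emph{full} if every colour occurs at every vertex. In a full colouring each vertex has exactly one repeated colour, and the colouring is admissible. An edge is \emph{inner} if its colour occurs twice at both of its ends. To \emph{flip} an inner edge is to add one to its colour, and a \emph{round} consists of flipping a set of pairwise disjoint inner edges. A round turns a full colouring into a full colouring. Note also that inner edges of different colours in a full colouring are disjoint.

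Part (a) of the next lemma is the switch used for cubic graphs by Akiyama and Chv\'atal \cite{AC}.

\begin{lemma}[Cycle breaking]\label{lem:break}
Consider an admissible colouring, and let $uv,vw$ be distinct inner edges of colour $i$.
\begin{enumerate}
\item[(a)] If a colour $j\neq i$ occurs at most once at each of $u,v,w$, then one of $uv,vw$ can be given colour $j$ without creating a monochromatic cycle.
\item[(b)] If $uv,vw$ lie on a monochromatic cycle $Z$, then $Z$ can be destroyed by recolouring at most two edges, each incident with $u$, $v$ or $w$, without creating a monochromatic cycle.
\end{enumerate}
In both cases the new colouring is admissible.
\end{lemma}
\begin{proof}
In (a), recolouring an edge creates a cycle only if its ends are the two ends of a component of colour $j$. This cannot happen for both $uv$ and $vw$.

In (b), if every colour occurs at each of $u,v,w$, then (a) applies. Otherwise $k=3$. Rename the colours so that $Z$ has colour $1$ and colour $2$ is absent at an end $y$ of an edge $xy\in\{uv,vw\}$. Give $xy$ colour $2$. This creates no cycle, and we are done unless $x$ previously had colours $1,1,2,2$. In that case let $xz$ be one of its old edges of colour $2$. If colour $3$ occurs at most once at $z$, give $xz$ colour $3$; it is then the only such edge at $x$. If not, colour $1$ occurs at most once at $z$, so $z\notin V(Z)$. Give $xz$ colour $1$, joining the path $Z-xy$ to a different component.
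\end{proof}

\section{A symmetric colouring with short paths}\label{sec:random}
Attach an independent random seed to every vertex and every edge. A random colouring $\chi$ constructed from these seeds is \emph{symmetric} if $\chi+1$ has the same distribution as $\chi$. It is \emph{almost local} if for every $\varepsilon>0$ there is a radius, independent of $G$, such that each $\chi(e)$ agrees with probability at least $1-\varepsilon$ with some function of the seeds within that radius of $e$. The function itself may depend on $G$ and $e$.

\begin{lemma}[Concentration]\label{lem:conc}
Fix $r$ and $\eta>0$. Given an almost local colouring, let $X_v\in[0,1]$ be determined by the colours in $G[B(v,r)]$, and let $X=\sum_vX_v$. The probability that $\abs{X-\E X}>\eta n$ tends to zero as $n\to\infty$, uniformly in $G$ and in the choice of the $X_v$.
\end{lemma}
\begin{proof}
Given $\varepsilon>0$, there is a radius $r'$ such that each $X_v$ agrees with probability at least $1-\varepsilon$ with a $[0,1]$-valued function of the seeds within distance $r'$ of $v$. These functions are independent for vertices at distance greater than $2r'+2$. For such vertices $u,v$, the covariance of $X_u$ and $X_v$ is at most $4\varepsilon$. Hence the variance of $X$ is at most $4^{2r'+3}n+4\varepsilon n^2$, and Chebyshev's inequality applies.
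\end{proof}

\begin{lemma}[Initial colouring]\label{lem:initial}
The graph $G$ has a symmetric, almost local random colouring $\chi$ which is always full.
\end{lemma}
\begin{proof}
Let $k=3$. By Petersen's theorem, $G$ is the union of two edge-disjoint 2-factors $H$ and $H'$. Direct each cycle of $H'$ and partition $E(H)$ into three matchings. Treat the matchings in turn, giving each edge a uniformly random colour among those not yet used on adjacent edges of $H$. At every vertex, give the outgoing edge of $H'$ the colour missing from the two edges of $H$. The result is full and symmetric, and each colour depends only on seeds at bounded distance.

Let $k=2$. Every vertex chooses one of its three pairs of incident edges uniformly at random. Joining paired edges partitions $E(G)$ into open trails and cycles. The unpaired edge at any vertex belongs to an open trail. Colour each open trail and each even cycle alternately, choosing between the two possibilities by a coin attached to its first edge in a fixed order. On each odd cycle take the first vertex $v$ in a fixed order. Give both cycle edges at $v$ the colour opposite to that of the unpaired edge at $v$, and alternate along the rest of the cycle. The result is full and symmetric.

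When we follow a trail from a given edge, it stops with probability $1/3$ at each new vertex. The probability that it reaches distance $r$ therefore tends to zero with $r$, uniformly in $G$. The colour of an edge is determined by its own trail and, for an odd cycle, by one adjacent trail. Thus $\chi$ is almost local.
\end{proof}

To shorten the monochromatic components we select edges by the local lemma, as in Alon's work on linear arboricity \cite{Al}. We need the parallel algorithm of Moser and Tardos \cite[Sections 2 and 4]{MT}. Its input is a finite family of bad events determined by independent variables. In each step it takes a maximal set of currently occurring bad events with disjoint sets of variables, and resamples these variables. A \emph{witness tree} is a rooted tree labelled by bad events, in which the children of a node have distinct labels, each sharing a variable with the label of that node. Moser and Tardos associate with every resampling of an event in step $j$ a witness tree of depth $j-1$ rooted at that event. They prove that a given tree arises with probability at most the product of the probabilities of its labels.

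Suppose that every bad event has probability at most $\pi$ and shares a variable with at most $D$ events, including itself. There are at most $(eD)^h$ witness trees with $h$ nodes and a given root. If $eD\pi\leq1/2$, it follows that
\begin{equation}\label{eq:MT}
 \Pr(\text{a given event is resampled in step $j$ or later})
 \leq\sum_{h\geq j}(eD\pi)^h\leq2^{1-j}.
\end{equation}

\begin{lemma}[Short paths]\label{lem:short}
Put $L=540$. There is an absolute constant $q$ such that $q$ rounds of flips transform $\chi$ into a symmetric, almost local random colouring $\psi$ which is full and linear, and whose monochromatic components have at most $L$ vertices.
\end{lemma}
\begin{proof}
Label the vertices from a bounded ordered set so that distinct vertices at distance at most $1000$ have different labels. We use these labels to break all ties, and we use new seeds for all random choices. Every rule below commutes with shifts, so symmetry is preserved.

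First remove the \emph{short} cycles, meaning the monochromatic cycles of length at most $100$. Use one round for each label. In that round, every vertex with the given label which lies on a short cycle flips one of its two edges on that cycle. It chooses an edge whose flip alone creates no short cycle, as Lemma~\ref{lem:break}(a) permits. Edges flipped in the same round are too far apart to lie on one short cycle, so the round creates none. After these rounds no short cycle remains. Each decision depends only on colours at bounded distance.

Put $s=45$. A \emph{segment} is a monochromatic path with $2s$ edges; it is determined by its middle vertex. Going through the labels of the middle vertices in order, select a maximal family of segments in which any two of the same colour are vertex-disjoint. Call a monochromatic component \emph{small} if it has at most $2s$ vertices. Small components are paths, and every other component contains a selected segment.

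Consider a selected segment of colour $i$. Its $2s-2$ nonterminal edges are inner, and we group them into $t=44$ pairs of consecutive edges. From each pair take an edge which does not join the two ends of a small component of colour $i+1$. This is possible by Lemma~\ref{lem:break}(a). These $t$ edges are the \emph{candidates} of the segment. Two candidates of colour $i$ from different segments \emph{conflict} if some small component of colour $i+1$ has one end in each. A vertex lies in at most two candidates, so a candidate conflicts with at most four others.

Let each selected segment choose a uniformly random candidate. The bad events are the choices of two conflicting candidates. We may take $\pi=t^{-2}$ and $D=8t$, and then $eD\pi<1/2$. Run the parallel algorithm, finding each maximal set greedily in the order of the labels of the vertices in the two candidates. By \eqref{eq:MT}, it terminates almost surely with no conflicts. The chosen edges are pairwise disjoint. Flip them in one last round to obtain $\psi$. For fixed $j$, the choice of a segment after $j$ steps depends only on colours and seeds at bounded distance. It is final with probability at least $1-4t\cdot2^{-j}$. Hence $\psi$ is almost local.

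It remains to examine the components. Deleting the chosen edges from the colouring before the last round divides its monochromatic components into paths, which we call pieces. No piece contains a path with $6s$ edges. Indeed, the middle segment of such a path would meet a selected segment of the same colour, and the path would contain this whole segment, including its chosen edge. Thus a piece has at most $6s$ vertices.

Both ends of a chosen edge of colour $i$ are ends of old components of colour $i+1$. A piece containing both ends of an old component is a small component. By the definitions of candidates and conflicts, every piece of colour $i+1$ therefore contains at most one end of a chosen edge of colour $i$. Consequently every monochromatic component of $\psi$ is a path made of one or two pieces, and has at most $12s=L$ vertices.
\end{proof}

\section{Inserting a long monochromatic path}\label{sec:insert}
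Put $N=60L$ and $R=N+q+20$. In a linear colouring, a path $P$ of colour $1$ with $N$ vertices is \emph{usable} if the following conditions hold.
\begin{enumerate}
\item[(U1)] Every vertex of $P$ is incident with exactly one edge of colour $2$.
\item[(U2)] Every vertex within distance three of $P$ is incident with at most three edges whose colour is $1$ or $2$.
\item[(U3)] Every chord of $P$ has colour $2$ and joins vertices at distance two along $P$. Every subpath of $P$ which is induced in $G$ is a geodesic.
\end{enumerate}
The path $P$ need not be a whole component. A \emph{modification of $\psi$ at a vertex $u$} is a linear colouring which agrees with $\psi$ outside $G[B(u,R)]$. It need not be full. We call $u$ \emph{rich} if some modification at $u$ has a usable path inside $B(u,R-3)$.

\begin{lemma}[Degree four]\label{lem:four}
Let $k=3$, and let $u_0u_1\ldots u_{N+3}$ be a geodesic. Then $u_0$ is rich for every outcome of $\psi$.
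\end{lemma}
\begin{proof}
Denote the geodesic by $Q$. We first construct a linear colouring $\theta$ of the whole graph in which $P=u_3\ldots u_{N+2}$ is usable. Give $Q$ colour $1$. The only vertices of odd degree in $G-E(Q)$ are the ends of $Q$. Colour their component alternately with $2,3$ along an Euler trail between them. Do the same along an Euler circuit in every other component with an even number of edges. Each remaining component has an edge disjoint from $Q$, because $Q$ is induced and each of its internal vertices has two further edges. Give such an edge colour $1$, and alternate $2,3$ along the rest of an Euler circuit. The resulting colouring is admissible, and colours $2$ and $3$ both occur at every vertex.

A vertex on a cycle of colour $3$ has at most one edge of colour $1$. Destroy these cycles by Lemma~\ref{lem:break}(a) with $j=1$. Colour $3$ still occurs at every vertex. We can therefore destroy the cycles of colours $1$ and $2$ by the same lemma, taking for $j$ the other of these two colours. If a cycle of colour $1$ uses an edge of $Q$, it contains all of $Q$, and we break it at $u_0u_1$ or $u_1u_2$. No edge incident with $P$ is changed. This gives $\theta$.

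Let $X$ be the set of vertices within distance five of $P$. Use $\theta$ on the edges inside $X$ and $\psi$ on the edges disjoint from $X$. Colour the edges leaving $X$ one at a time, preserving admissibility. This is possible because each end of an edge has only three other edges, and so forbids at most one colour. Every monochromatic cycle now uses an edge leaving $X$, and hence a vertex at distance six from $P$. Apply Lemma~\ref{lem:break}(b) to each cycle, with such a vertex as $v$. The ends of the recoloured edges have distance between four and eight from $P$. We obtain a modification at $u_0$ in which $P$ is still usable.
\end{proof}

For cubic graphs the greedy extension in this proof is not available. Instead we show that the random trails produce a long path with positive probability.

\begin{lemma}[Degree three]\label{lem:three}
Let $k=2$, and let $u_0u_1\ldots u_{N+3}$ be a geodesic. Then $u_0$ is rich with probability at least $p$, where $p>0$ is an absolute constant.
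\end{lemma}
\begin{proof}
Put $Q=u_1\ldots u_{N+2}$, and call the $N+4$ edges leaving $V(Q)$ \emph{pendant}. Assign position $0$ to $u_0u_1$, position $N+3$ to $u_{N+2}u_{N+3}$, and position $j$ to the remaining pendant edge at $u_j$. Distinct pendant edges have distinct positions.

Suppose that a component $T$ of $G-V(Q)$ is a tree with $h$ vertices. It meets $h+2$ pendant edges, and two of their positions differ by at least $h+1$. If the path in $T$ between these two edges has $h'$ vertices, the geodesic property gives $h+1\leq h'+1$. Hence $T$ is a path. If $T$ is a single vertex $y$, its neighbours are three consecutive vertices $u_{j-1},u_j,u_{j+1}$ of $Q$. Replace $u_ju_{j+1}$ by $u_jyu_{j+1}$ in $Q$. The triples belonging to different vertices $y$ are disjoint, so we can make all these replacements. Call the resulting path $P_0$.

The only chords of $P_0$ are the edges $u_{j-1}y$ and $u_ju_{j+1}$. An induced subpath containing an inserted vertex $y$ is either the edge $u_jy$ or starts at $y$. Since replacing $u_j$ by $y$ in $Q$ gives another geodesic, every induced subpath of $P_0$ is a geodesic.

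Assign the \emph{target} colour $1$ to the edges of $P_0$ and of the tree components, and the target colour $2$ to all other edges meeting $P_0$. Both targets occur at every vertex of $P_0$ and of the tree components. At each of these vertices prescribe a pair of edges with different targets.

We next prescribe pairs which stop the trails entering the other components of $G-V(Q)$. Let $U$ initially consist of the vertices of these components that have a neighbour in $Q$. Call a component of $G[U]$ \emph{closed} if it contains a cycle, or a vertex with exactly one neighbour in $U\cup V(Q)$. A component which is not closed is a tree, so it has a neighbour outside $U\cup V(Q)$. Add this neighbour to $U$. Either the component becomes closed and no other is affected, or it merges with another component. In both cases the number of components plus the number of nonclosed components decreases. We thus reach a set $U$ of size at most $3(N+4)$ all of whose components are closed.

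In each component of $G[U]$ choose a cycle or a vertex as in the definition, and call it the root. At a vertex of a root cycle prescribe its two cycle edges. At a root vertex prescribe its two edges leaving $U\cup V(Q)$. At any other vertex of $U$, prescribe a pair containing an edge that leads closer to the root in $G[U]$. A trail entering $U$ along a pendant edge can only move towards the root, and it stops at the root or earlier.

If all prescribed pairs are chosen in the construction of $\chi$, then the target edges of any trail are consecutive and their targets alternate. A closed trail containing a target edge never enters $U$, so it is even. Thus suitable outcomes of the coins make $\chi$ agree with all targets. Only boundedly many pairs and coins are involved, so this has probability at least an absolute constant $p>0$. Assume that it happens.

Starting from $\psi$, for $j=q,q-1,\ldots,1$ undo every flip of round $j$ which has an end within distance $j$ of $P_0$. If a flip at a vertex is undone, then so is every later flip at that vertex. Hence the colours at each vertex are those it had at some earlier stage, and the resulting colouring is full. It agrees with $\chi$ on all edges meeting $P_0$, so $P_0$ is a component of colour $1$. Every monochromatic cycle contains an edge on which the colouring differs from $\psi$. Destroy these cycles by Lemma~\ref{lem:break}(a), within distance $q+2$ of $P_0$. This changes no edge at an internal vertex of $P_0$. The result is a modification at $u_0$ in which any $N$ consecutive internal vertices of $P_0$ form a usable path.
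\end{proof}

\section{Weights preserved by cutting a path}\label{sec:weights}
Let $A$ be an abelian group, and choose elements $f_i(m)\in A$ for $i\in\Z_k$ and $m\geq1$. The \emph{weight} of a linear colouring $\varphi$ is
\begin{equation}\label{eq:weight}
 f(\varphi)=\sum_{i,m}c_{i,m}(\varphi)f_i(m).
\end{equation}
The group $A$ may have torsion. This is needed to exclude congruence obstructions as well as linear ones.

\begin{lemma}[Affine weights]\label{lem:affine}
Let $P$ be a usable path in a linear colouring $\varphi$. Suppose that $f(\varphi'+j)=f(\varphi+j)$ for every $j\in\Z_k$ and every linear colouring $\varphi'$ which differs from $\varphi$ only on edges with both ends within distance three of $P$. Then there are $a_1,\ldots,a_k,b\in A$ such that
\[
 f_i(m)=ma_i+b\qquad(i\in\Z_k,\ 2\leq m\leq L).
\]
\end{lemma}
\begin{proof}
Call colours $1$ and $2$ red and blue, and write $P=v_1\ldots v_N$. By (U1), each $v_x$ is an end of a blue component $B_x$. All recolourings below take place within distance three of $P$.

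We first shorten the paths $B_x$. If $B_x$ has at least four edges, then (U2) and Lemma~\ref{lem:break}(a) allow us to make its second or third edge red. If it has three edges, make its middle edge red whenever this creates no cycle. These operations keep the colouring linear and $P$ usable. Repeat them for as long as possible. Now each $B_x$ has at most four vertices. If it has four, its two middle vertices are the ends of one red component.

Say that distinct indices $x,y$ are \emph{linked} if $v_x,v_y$ are the ends of one blue component. An index is linked to at most one other. Call $x$ \emph{blocked} if it is linked to $x+1$. In this case $B_x$ has one or two internal vertices, and they are ends of a single red component $R_x$, which may be an isolated vertex. A given red component equals $R_x$ for at most two indices $x$. Let $S$ be the red component containing $P$. Passing to a subpath with $20L$ vertices and renumbering, we may assume that $R_x\neq S$ for all blocked $x$.

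For $1\leq x<20L$, define the left and right \emph{cuts} at $x$ as follows. Both make $v_xv_{x+1}$ blue. If $x$ is not blocked, nothing else changes. If $x$ is blocked, the left cut also makes the old blue edge at $v_x$ red, and the right cut does so at $v_{x+1}$. In the blocked case the blue component remains a path on the same vertices. The left cut attaches $R_x$ to the part of $S$ ending at $v_x$, and the right cut attaches it to the part starting at $v_{x+1}$.

Call distinct indices $x,y$ \emph{dependent} if $\abs{x-y}=1$, or a member of $\{x,x+1\}$ is linked to a member of $\{y,y+1\}$, or both are blocked and $R_x=R_y$. Each index is dependent on at most six others. For independent $x<y$, perform the left cut at $x$ and the right cut at $y$. The result is linear and has the red component $v_{x+1}\ldots v_y$. Apart from this component and $S$, every component created or destroyed is determined by just one of the cuts. Since the weight is unchanged,
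\begin{equation}\label{eq:separate}
 f_1(y-x)=\alpha(x)+\beta(y)\qquad(x<y\text{ independent}).
\end{equation}
Here $\alpha(x)$ is the weight of the components destroyed by the left cut at $x$ alone, including $S$, minus that of the new blue component and the new red component containing $v_x$. Likewise, $\beta(y)$ is the weight of the components other than $S$ destroyed by the right cut at $y$ alone, minus that of the new blue component and the new red component containing $v_{y+1}$.

If $x<y$ and both $(x,y)$ and $(x+1,y+1)$ are independent, then \eqref{eq:separate} gives
\[
 \alpha(x)-\alpha(x+1)=\beta(y+1)-\beta(y).
\]
Any two values $x\leq10L$ admit a common such $y>10L+2$, since at most $24$ values are excluded. Thus the left side is a constant $a_1$ for $x\leq10L$. Every $y$ with $20\leq y\leq10L$ admits such an $x$, so the right side equals $a_1$ in this range. Consequently there is $b_1\in A$ with
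\begin{equation}\label{eq:linear}
 \alpha(x)+\beta(y)=(y-x)a_1+b_1\qquad(L\leq x<y\leq10L).
\end{equation}
Call $m\in[2,L]$ \emph{covered} if $m=y-x$ for an independent pair in this range. Applying the same argument to the shifted colourings, we obtain $a_i,b_i\in A$ such that
\begin{equation}\label{eq:covered}
 f_i(m)=ma_i+b_i\qquad(i\in\Z_k)
\end{equation}
for every covered $m$.

Suppose that some $m\in[2,L]$ is not covered. Every $x\in[2L,9L]$ is then dependent on both $x-m$ and $x+m$. It is not blocked, since otherwise $R_{x-m}=R_x=R_{x+m}$. Hence one of $x,x+1$ is linked upwards, to $x+m$ or $x+m+1$, and the other is linked downwards, to $x-m$ or $x-m+1$. In particular, upward and downward links alternate. Applying this with $x=z-1$ and $x=z$ shows that each $z\in[2L+1,9L]$ is linked to exactly $z+m$ or $z-m$. The alternation forces $m$ to be odd. A chord of $P$ would link indices differing by two, so $v_{2L+1}\ldots v_{9L}$ is induced. By (U3) it is a geodesic. The blue paths have at most three edges, so $m=3$, and every blue path linking two indices in this interval has four vertices.

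Thus all values other than $3$ are covered. Choose $x\in\{5L,5L+1\}$ linked to $y=x+3$. Then $x+1$ is linked to $x-2$ and $y+1$ to $y+4$. Cutting at both $x$ and $y$ joins three distinct blue paths of order four into one of order twelve. The definitions of $\alpha(x)$ and $\beta(y)$ each account for joining two such paths into one of order eight. Therefore
\[
 f_1(3)=\alpha(x)+\beta(y)+2f_2(8)-f_2(4)-f_2(12)=3a_1+b_1,
\]
by \eqref{eq:linear} and \eqref{eq:covered}. The same holds after shifting. So \eqref{eq:covered} is valid for all $m\in[2,L]$.

Finally, consecutive indices cannot both be blocked. We can therefore choose pairwise independent unblocked indices $x<y<z\leq100$. Cut at $x$ and $z$, and then also at $y$. The last cut splits one red path into two and joins two blue paths into one. All orders involved lie in $[2,L]$, so it changes the weight by $b_1-b_2$. Hence $b_1=b_2$, and shifting shows that all $b_i$ are equal.
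\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}
We prove Theorem~\ref{thm:general}. Put $r=R+N$ and $K=4^{r+1}$, and let $n_0$ be sufficiently large. Whenever $G$ has $k$ isomorphic components of order at most $4^{N+4}$, colour them with the $k$ shifts of one colouring from Lemma~\ref{lem:short} and remove them. Together they contribute equally to all colours, and their removal does not change $\rho$. Afterwards only boundedly many vertices lie in components of order at most $4^{N+4}$. We may thus assume that $n\geq n_0$ and that at least $n/2$ vertices start a geodesic of length $N+3$. Let $\psi$ be the random colouring of Lemma~\ref{lem:short}.

\subsection{The group of local changes}
The \emph{type} of a vertex $u$ is the isomorphism class of the coloured graph $G[B(u,r)]$ rooted at $u$. There are boundedly many types, and shifts act on them. Every monochromatic component of $\psi$ meeting $B(u,R)$ lies in $B(u,R+L)$. Hence the type of $u$ determines which recolourings are modifications at $u$, and how they change the counts \eqref{eq:counts}. All components after a modification have at most $K$ vertices. The type also determines whether $u$ is rich, since (U3) concerns only distances less than $N$. Modifications at vertices with pairwise distances greater than $2r$ involve disjoint sets of components. They can be performed together, and their effects on the counts add up.

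Let $\Gamma$ be the abelian group with generators $e_{i,m}$, for $i\in\Z_k$ and $1\leq m\leq K$, and relations
\begin{equation}\label{eq:relations}
 \sum_{i\in\Z_k}e_{i,m}=0\qquad(1\leq m\leq K).
\end{equation}
It is free of rank $(k-1)K$. We regard it as a lattice in Euclidean space, with norm $\norm{\cdot}$. For a linear colouring $\varphi$ with components of order at most $K$, put $c(\varphi)=\sum c_{i,m}(\varphi)e_{i,m}$. Then $c(\varphi)=0$ exactly when the colour classes are isomorphic. Define also
\[
 \gamma_0=\sum_{i=1}^{\rho}(e_{i,4}-2e_{i,2}).
\]

For a type $\tau$, let $W_\tau\subset\Gamma$ be the finite set of changes in $c$ produced by modifications at a vertex whose type is $\tau$ or a shift of $\tau$. Let $\Lambda_\tau$ be the subgroup it generates. The set $W_\tau$ is invariant under shifts, and the $k$ shifts of any element of $\Gamma$ sum to zero. Thus the negative of a member of $W_\tau$ is a sum of members of $W_\tau$. Choose a basis of $\Lambda_\tau$, and write each basis element and its negative as such a sum. Coordinates in this basis are linear functions, and there are boundedly many types. Hence there is an absolute constant $C\geq1$ such that
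\begin{equation}\label{eq:few}
 \text{every $\gamma\in\Lambda_\tau$ is a sum of at most $C\norm\gamma$ members of $W_\tau$.}
\end{equation}

\begin{lemma}\label{lem:member}
If $\tau$ is the type of a rich vertex, then $\gamma_0-c(\psi)\in\Lambda_\tau$ for every outcome of $\psi$.
\end{lemma}
\begin{proof}
Take $A=\Gamma/\Lambda_\tau$. Let $f_i(m)$ be the image of $e_{i,m}$ for $m\leq K$, and zero for $m>K$. Consider a modification with a usable path at a rich vertex of type $\tau$. All colourings $\varphi'$ in the hypothesis of Lemma~\ref{lem:affine} are modifications at that vertex, so the hypothesis holds by the definition of $\Lambda_\tau$. Thus $f_i(m)=ma_i+b$ for $2\leq m\leq L$. The relations \eqref{eq:relations} for $m=2,3$ give $\sum_ia_i=0$ and $kb=0$.

Each class of $\psi$ is a spanning forest whose components have orders in $[2,L]$. Together the classes have $kn-\abs{E(G)}$ components. The image of $c(\psi)$ in $A$ is therefore
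\[
 n\sum_ia_i+\bigl(kn-\abs{E(G)}\bigr)b=-\rho b.
\]
Since $f_i(4)-2f_i(2)=-b$, this is also the image of $\gamma_0$.
\end{proof}

\subsection{Cancelling the error}
By Lemmas~\ref{lem:four} and~\ref{lem:three}, the expected number of rich vertices is at least $pn/2$. There is consequently an absolute constant $\delta>0$ such that some rich type $\tau$ occurs at least $2\delta n$ times in expectation. By symmetry, the same holds for each shift of $\tau$, and $\E c_{i,m}(\psi)$ does not depend on $i$. Choose $\eta>0$ with $4^{2r+1}C\eta<\delta$.

Lemma~\ref{lem:conc} applies to the number of vertices of each type. It also applies to $c_{i,m}(\psi)$, to which each vertex of a component of colour $i$ and order $m$ contributes $1/m$. Since $n$ is large, there is an outcome of $\psi$ in which every shift of $\tau$ occurs at least $\delta n$ times and $\norm{\gamma_0-c(\psi)}\leq\eta n$. Fix this outcome.

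By Lemma~\ref{lem:member} and \eqref{eq:few}, the element $\gamma_0-c(\psi)$ is a sum of at most $C\eta n$ members of $W_\tau$. For each summand choose a vertex of a type at which it can be produced, keeping all chosen vertices at distances greater than $2r$. Each choice excludes at most $4^{2r+1}$ vertices, so the choice of $\eta$ allows us to do this greedily. Performing the corresponding modifications gives a linear colouring $\varphi$ with $c(\varphi)=\gamma_0$ and with components of order at most $K$.

If $\rho=0$, its classes are isomorphic. Otherwise each colour $i\leq\rho$ has one more component of order four and two fewer of order two than colour $k$, and all other counts agree. Delete the middle edge of a component of order four in each of these $\rho$ colours. This proves Theorem~\ref{thm:general}. A 4-regular graph of order $n$ has $2n$ edges, so Theorem~\ref{thm:main} follows from the case $k=3$, $\rho=0$.

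\begin{remark}
Lemma~\ref{lem:affine} uses only conditions (U1)--(U3), and holds for any degree and any number of colours. The restriction to degrees three and four enters through the constructions of Sections~\ref{sec:random} and~\ref{sec:insert}. For $k=2$, the hypothesis of a large component in Theorem~\ref{thm:general} cannot be weakened to large order, since the counterexamples of \cite{Sch} exist in every order $16+4t$ with $t\geq0$.
\end{remark}

\end{document}
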